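\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\dd}{\mathbf d}
\newcommand{\cP}{\mathcal P}
\newcommand{\half}{\dashrightarrow}
\DeclareMathOperator{\flag}{\mathcal{F}\hspace{-1.6pt}\ell}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Partial flag seeds from Grassmannian seeds by braid moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bossinger and Li showed that the initial seed of a partial flag variety arises from a seed of a Grassmannian by freezing and deleting vertices. We give a short elementary proof. When the dimensions in the flag are consecutive, the flag seed is the rectangle seed with a corner removed. The general case follows by sliding crossings in a pseudoline arrangement, and each slide is a three-term Pl\"ucker relation. Tableaux, canonical bases and categorification are not needed.

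As an application we obtain shorter mutation sequences for the spinor helicity and momentum twistor varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from scattering amplitudes}
Two partial flag varieties serve as kinematic spaces for $n\ge5$ massless particles: the \emph{spinor helicity variety} $\mathcal{SH}_n\cong\flag_{2,n-2;n}$ \cite{EPS} and the \emph{momentum twistor variety} $\mathcal{MT}_n\cong\flag_{2,4;n}$ \cite{BL}. For five and six particles, their cluster variables account for many of the known singularities of amplitudes \cite{BDGGW}. It is useful in this setting to realize the flag cluster algebra inside the better understood cluster algebra of a Grassmannian. Bossinger and Li \cite{BL} did so for every partial flag variety of type $A$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Mathematical setup}
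Let $\kk$ be a field of characteristic zero. We write $[a,b]=\{a,\dots,b\}$, which is empty if $a>b$, and $[b]=[1,b]$. Fix $\dd=(d_1,\dots,d_k)$ with $1\le d_1<\dots<d_k<n$, and put
\[
e=d_1,\qquad d=d_k,\qquad N=n+d-e.
\]
Let $\flag_{\dd;n}$ be the variety of flags in $\kk^n$ with dimensions $\dd$, and let $\Gr_{d;N}$ be the Grassmannian of $d$-planes in $\kk^N$. Their Pl\"ucker coordinates are denoted by $P_J$ and $p_J$, respectively. The two coordinate rings are related by the embedding
\begin{equation}\label{eq:embed}
\varphi^*:\kk[\flag_{\dd;n}]\longrightarrow\kk[\Gr_{d;N}],\qquad P_J\longmapsto p_{J\cup[n+1,\,n+d-|J|]}.
\end{equation}
The seeds of $\kk[\Gr_{d;N}]$ are those mutation equivalent to the rectangle seed $s_\square$ \cite{Sco}, \cite[\S6.7]{FWZ}. The cluster structure of Geiss, Leclerc and Schr\"oer \cite{GLS} for $\flag_{\dd;n}$ has an initial seed $s_{\dd;n}$, which is described in \cite[\S2]{BL} by a pseudoline arrangement. Both seeds are recalled below.

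\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:main}
For all $\dd$ and $n$, some seed $s'$ of $\kk[\Gr_{d;N}]$ yields $\varphi^*(s_{\dd;n})$ after freezing and deleting vertices. No deleted vertex is adjacent to a mutable vertex of $\varphi^*(s_{\dd;n})$, so the latter is a restricted seed.
\end{theorem}

The idea is to fill the gaps in $\dd$. The sequence $\overline\dd=(e,e+1,\dots,d)$ leads to the same Grassmannian as $\dd$, and we make three observations.
\begin{enumerate}
\item The seed for $\overline\dd$ is $s_\square$ with a corner removed (Lemma~\ref{lem:gapless}).
\item A braid move on an arrangement is a mutation (Lemma~\ref{lem:braid}).
\item Removing a final crossing amounts to freezing and deleting (Lemma~\ref{lem:cut}).
\end{enumerate}
The arrangement for $\overline\dd$ has more crossings than the one for $\dd$. We move the surplus to the end by (2) and remove it by (3). Counting the moves gives the following.

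\begin{theorem}\label{thm:MT}
For $n\ge5$, two mutations, one freezing and three deletions turn the rectangle seed of $\Gr_{4;n+2}$ into the initial seed of $\mathcal{MT}_n$.
\end{theorem}

\begin{theorem}\label{thm:SH}
For $n\ge5$, a sequence of $(n-4)(n-5)$ mutations, $n-5$ freezings and $(n-3)(n-5)$ deletions turns the rectangle seed of $\Gr_{n-2;2n-4}$ into the initial seed of $\mathcal{SH}_n$.
\end{theorem}

The corresponding sequences in \cite{BL} have $3$ and $\frac12(n-5)(n^2-10n+30)$ mutations. For $n=6$, the sequence of two mutations already appears in \cite[Figure 4]{BDGGW}.

The proof in \cite{BL} sweeps repeatedly through rectangular regions of the Grassmannian quiver and recognizes the resulting variables by their Young tableaux. It relies on the fact that cluster variables lie in the dual canonical basis, and on the parametrization of that basis by tableaux, both of which come from the representation theory of quantum affine algebras; see \cite{CDFL}. In the proof below, every intermediate variable and every arrow that we need is read from a pseudoline arrangement, and only one mutation has to be computed.

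The ingredients have earlier sources. The link between braid moves and three-term relations is due to Berenstein, Fomin and Zelevinsky \cite{BFZ}, and it is a standard example of mutation \cite[\S\S1.3, 2.3]{FWZ}. We verify the version with the additional frozen vertices required here; lifting mutations from the unipotent cell to the flag variety in general is the subject of \cite[\S10]{GLS}. Building a quiver from half arrows, one crossing at a time, is the amalgamation of Fock and Goncharov \cite{FG}. Oh, Postnikov and Speyer \cite{OPS} pad index sets to pass from flag minors to Pl\"ucker coordinates. Closest to our argument is the categorical work of Jensen and Su \cite{JS}. For consecutive dimensions they extend rectangle clusters to clusters of flag minors, and they use reduced words to show that forgetting subspaces of a flag gives a cluster subcategory. Observations (2) and (3) are an elementary counterpart of that result, which we do not use. Our contribution is to combine them with (1) into a direct proof of Theorem~\ref{thm:main}.

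\subsection{Structure}
In \S\ref{sec:seeds} we check that $\varphi^*$ is an embedding and attach a seed to a pseudoline arrangement. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and Theorems~\ref{thm:MT} and~\ref{thm:SH} in \S\ref{sec:application}. From \cite{BL} we take only definitions.

\section{Seeds for partial flag varieties}\label{sec:seeds}

\subsection{Pl\"ucker coordinates}
Let $x$ and $z$ be matrices of indeterminates, of sizes $n\times n$ and $d\times N$. Let $P_J$ be the minor of $x$ in the first $|J|$ rows and the columns $J$. Then $\kk[\flag_{\dd;n}]$ is the subalgebra of $\kk[x]$ generated by the $P_J$ with $|J|\in\{d_1,\dots,d_k\}$, and $\kk[\Gr_{d;N}]$ is generated by the maximal minors $p_J$ of $z$ \cite[Chapter 9]{Ful}.

\begin{proposition}\label{prop:embed}
Formula \eqref{eq:embed} defines an injective homomorphism of algebras.
\end{proposition}

\begin{proof}
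Let $E$ be the $d\times(d-e)$ matrix whose $c$th column is $(-1)^{c-1}$ times the $(d+1-c)$th unit vector. For every $d\times n$ matrix $y$ and every $J\subset[n]$ with $e\le|J|\le d$, block triangularity gives
\[
p_{J\cup[n+1,\,n+d-|J|]}(y\,|\,E)=P_J(y).
\]
The last $d-e<d$ columns of $z$ are linearly independent, so $gz=(y\,|\,E)$ for some $g\in SL_d(\kk(z))$ and some $y$. Substituting this $y$ for the first $d$ rows $x'$ of $x$ defines $\varphi^*$. Substituting $(x'\,|\,E)$ for $z$ sends $\varphi^*(f)$ back to $f$.
\end{proof}

Thus $\varphi^*$ extends to fraction fields and commutes with mutation. The map for $\dd$ is the restriction of the map for $\overline\dd$, and we use one symbol for both.

\subsection{Pseudoline arrangements}
By an \emph{arrangement} we mean the wiring diagram of a reduced word in $S_n$, drawn in the positive quadrant and taken up to isotopy. The line $\ell_i$ runs from $(i,0)$ to the vertical axis, and two lines cross at most once.

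We label a face by the set of all $i$ such that $\ell_i$ passes north-east of it, that is, such that the face and the origin lie on the same side of $\ell_i$. We abbreviate $L\cup\{i\}$ to $Li$. The four faces at a crossing of $\ell_i$ and $\ell_j$, where $i<j$, have labels $L,Li,Lj,Lij$ for some $L$. In the direction of travel, $Lj$ ends at the crossing and $Li$ begins there; see Figure~\ref{fig:crossing}. The faces meeting the horizontal axis have labels $[a+1,n]$ with $0\le a\le n$, and we call them \emph{trivial}. Every other face begins at exactly one crossing.

Set $d_0=0$ and $d_{k+1}=n$, and divide $[n]$ into the \emph{blocks} $B_q=[d_{q-1}+1,d_q]$, $q\in[k+1]$. In the arrangement $\cP_{\dd;n}$ of \cite{BL}, the line $\ell_i$ rises vertically to the height
\[
\sigma(i)=i+n-d_q-d_{q-1}\qquad(i\in B_q),
\]
where it bends and runs horizontally to the left. Two lines cross exactly when they belong to different blocks. Figure~\ref{fig:slide} shows two examples.

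\subsection{Quivers}
As usual, arrows between frozen vertices are ignored. A dashed arrow counts as half an arrow.

\begin{definition}\label{def:quiver}
The quiver of an arrangement $\cP$ has a vertex for each non-trivial face, and a vertex $v_t$ for each $t$ such that $\ell_t$ crosses $\ell_{t+1}$. The faces meeting neither axis are mutable, and all other vertices are frozen. A crossing of $\ell_i$ and $\ell_j$, where $i<j$, contributes
\begin{gather}
Lj\to Li,\qquad Li\half L\half Lj,\qquad Li\half Lij\half Lj,\label{eq:rule}\\
Li\to v_i\to Lj\qquad\text{if } j=i+1.\label{eq:rulev}
\end{gather}
We add all contributions, cancel opposite arrows, and drop the arrows at trivial faces.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[teal,thick] (0,-1.5) node[below]{$\ell_i$} -- (0,1.5);
\draw[teal,thick] (1.7,0) node[right]{$\ell_j$} -- (-1.7,0);
\node (A) at (-1,1) {$Li$};
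\node (B) at (1,-1) {$Lj$};
\node (C) at (1,1) {$L$};
\node (D) at (-1,-1) {$Lij$};
\draw[->] (B)--(A);
\draw[->,dashed] (A)--(C);
\draw[->,dashed] (C)--(B);
\draw[->,dashed] (A)--(D);
\draw[->,dashed] (D)--(B);
\end{tikzpicture}
\caption{The faces at a crossing and the arrows \eqref{eq:rule}.}
\label{fig:crossing}
\end{figure}

For $\cP_{\dd;n}$ this is the quiver of \cite[Algorithm 2]{BL}. Indeed, each side of a mutable face is crossed by two half arrows, one from each of its ends. They add up to a rightward arrow if the side is vertical and to a downward arrow if it is horizontal, and they cancel if it contains a bend. The arrows $Lj\to Li$ are the diagonal ones, and \eqref{eq:rulev} gives the arrows at $v_{d_1},\dots,v_{d_k}$.

\subsection{Cluster variables}
Factor $x=bu$ over $\kk(x)$, with $b$ lower triangular and $u$ upper unitriangular. Then
\begin{equation}\label{eq:gauss}
\det u_{[t],J}=P_J/P_{[t]}\qquad\text{for } |J|=t.
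\end{equation}
For $I\subset[n]$ put
\begin{equation}\label{eq:Delta}
D_I=\det u_{I,\,[n-|I|+1,n]},\qquad
\Delta_I=D_I\prod_{\substack{t\in[n-1]\\ t\in I,\ t+1\notin I}}P_{[t]}.
\end{equation}
Note that $\Delta_I=1$ for the label $I$ of a trivial face.

\begin{definition}
The seed $s(\cP)$ consists of the quiver of $\cP$, with the variable $\Delta_I$ at the face labelled $I$ and the variable $P_{[t]}$ at $v_t$. The \emph{initial seed} of $\flag_{\dd;n}$ is $s_{\dd;n}=s(\cP_{\dd;n})$.
\end{definition}

For the arrangements that we use, the algebraic independence of these variables will be a by-product of \S\ref{sec:proof}.

\begin{remark}
The variables of $s_{\dd;n}$ are those of \cite{GLS,BL}. Give $P_J$ the weight $\omega_{|J|}$. In those papers the variable at $I$ is the homogeneous lift $f$ of $D_I$ of weight $\sum a_t\omega_t$, where $a_t$ is the degree of $D_I$ in $c$ after adding $c$ times row $t+1$ to row $t$. Thus $a_t=1$ if $t\in I$ and $t+1\notin I$, and $a_t=0$ otherwise. By \eqref{eq:gauss}, $f(x)=f(u)\prod P_{[t]}^{a_t}=\Delta_I$.
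\end{remark}

\section{From Grassmannians to partial flag varieties by braid moves}\label{sec:proof}

\subsection{Restricted seeds}
We use the following form of the notion in \cite[\S4.2]{FWZ}.

\begin{definition}
Write $s\preceq s'$ if every vertex of $s$ is a vertex of $s'$ with the same variable, and every mutable vertex of $s$ is mutable in $s'$ and has the same incident arrows in both seeds.
\end{definition}

This says exactly that $s$ is a restricted seed of $s'$ after freezing. So Theorem~\ref{thm:main} asserts that $\varphi^*(s_{\dd;n})\preceq s'$. The relation $\preceq$ is transitive. Since mutation at a vertex involves only that vertex and its neighbours,
\begin{equation}\label{eq:commute}
s\preceq s'\quad\Longrightarrow\quad\mu_v(s)\preceq\mu_v(s')\qquad\text{for every mutable vertex $v$ of $s$.}
\end{equation}

\begin{lemma}\label{lem:cut}
If the arrangement $\cP^+$ is obtained from $\cP$ by appending crossings just before the vertical axis, then $s(\cP)\preceq s(\cP^+)$.
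\end{lemma}

\begin{proof}
It suffices to append one crossing. All faces of $\cP$ keep their labels, and the mutable ones stay mutable. Of the four faces at the new crossing, $Li$ is new, while $L$, $Lj$ and $Lij$ meet the vertical axis in $\cP$. Hence no new arrow touches a mutable vertex of $s(\cP)$.
\end{proof}

\subsection{Partial flag varieties without gaps}
The rectangle seed $s_\square$ of $\Gr_{d;N}$ has a frozen vertex $*$ with variable $p_{[d]}$, and vertices $(a,h)$ with variables
\[
X_{a,h}=p_{[a]\cup[a+h+1,\,d+h]},\qquad 0\le a<d,\quad 1\le h\le n-e.
\]
The vertex $(a,h)$ is frozen if $a=0$ or $h=n-e$, and mutable otherwise. The arrows are $(d-1,1)\to *$ and, whenever both ends are vertices,
\begin{equation}\label{eq:grid}
(a,h)\to(a+1,h),\qquad(a,h)\to(a,h-1),\qquad(a,h)\to(a-1,h+1).
\end{equation}
Let $\overline\cP=\cP_{\overline\dd;n}$, where $\overline\dd=(e,e+1,\dots,d)$.

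\begin{lemma}\label{lem:gapless}
We have $\varphi^*(s(\overline\cP))\preceq s_\square$. Explicitly, one freezes the vertices with $a+h=n$ and deletes those with $a+h>n$.
\end{lemma}

\begin{proof}
\emph{Vertices.} In $\overline\cP$ the line $\ell_i$ bends at height $n-e+i$ if $i\le e$, at height $n+1-i$ if $e<i\le d$, and at height $i-d$ if $i>d$. So the crossings are the points $(a,h)\in[d]\times[n-e]$ with $a+h\le n$.

Let $F_{a,h}$ be the face containing the open unit square with lower left corner $(a,h)$. The non-trivial faces lie north-west of the crossings. They are therefore the $F_{a,h}$ such that $(a,h)$ is a vertex of $s_\square$ with $a+h<n$. Such a face meets the vertical axis if $a=0$ or $h=n-e$, and otherwise it is a unit square and is mutable. We identify
\[
F_{a,h}\leftrightarrow(a,h),\qquad v_t\leftrightarrow(t,n-t)\quad(e\le t<d),\qquad v_d\leftrightarrow *.
\]

\emph{Variables.} We have $\varphi^*(P_{[t]})=X_{t,n-t}$ for $e\le t<d$, and $\varphi^*(P_{[d]})=p_{[d]}$. A non-trivial face $F_{a,h}$ has the label
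\[
I=[a+1,t]\cup[d+h+1,n],\qquad\text{where } t=\min(d,n-h),
\]
and $D_I$ uses the columns $[a+h+1,n]$. As $u$ is unitriangular, this minor does not change if we remove the rows and columns $[d+h+1,n]$ and add the rows and columns $[a]$. Now \eqref{eq:gauss} and \eqref{eq:Delta} give $\Delta_I=P_{[a]\cup[a+h+1,\,t+h]}$. For either value of $t$, its image under $\varphi^*$ is $X_{a,h}$.

\emph{Arrows.} Let $F_{a,h}$ be mutable. If $a+h<n-1$, its four corners are crossings, and \eqref{eq:rule} gives
\[
F_{a-1,h},\ F_{a,h+1},\ F_{a+1,h-1}\ \longrightarrow\ F_{a,h}\ \longrightarrow\ F_{a+1,h},\ F_{a,h-1},\ F_{a-1,h+1}.
\]
Faces with first index $d$ or second index $0$ are trivial and drop out, so these are the arrows \eqref{eq:grid} at $(a,h)$.

If $a+h=n-1$, the upper right corner is a bend. The only change is that $F_{a,h+1}$ and $F_{a+1,h}$ are both the trivial face $\varnothing$. Thus \eqref{eq:rule} misses precisely the arrows of \eqref{eq:grid} that join $(a,h)$ to the vertices $(t,n-t)$. These are supplied by \eqref{eq:rulev}: for $e\le t<d$, the lines $\ell_t$ and $\ell_{t+1}$ cross at the point $(t,n-t)$ and contribute
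\[
F_{t-1,n-t}\to v_t\to F_{t,n-t-1}.
\]
The last instance of \eqref{eq:rulev} is the crossing of $\ell_d$ and $\ell_{d+1}$ at $(d,1)$, which gives $(d-1,1)\to *$.
\end{proof}

\subsection{Braid moves}
A \emph{braid move} slides the crossing of two lines across a third line, through a triangular face. Let the lines be $\ell_i,\ell_j,\ell_r$ with $i<j<r$. For some set $L$ disjoint from $\{i,j,r\}$, the move exchanges a triangle labelled $Lj$ with a triangle labelled $Lir$ and preserves all other labels; see Figure~\ref{fig:braid}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[teal,thick] (0,-1.7) node[below]{$\ell_i$} -- (0,1.7);
\draw[teal,thick] (2.5,-0.6) node[right]{$\ell_j$} -- (-1.1,1.2);
\draw[teal,thick] (2.5,0.6) node[right]{$\ell_r$} -- (-1.1,-1.2);
\node at (0.45,0) {$j$};
\node at (2.2,0) {$r$};
\node at (1.3,1) {$\varnothing$};
\node at (1.3,-1) {$jr$};
\node at (-0.6,0) {$ij$};
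\node at (-0.45,1.4) {$i$};
\node at (-0.45,-1.4) {$ijr$};
\node at (4.1,0) {$\longleftrightarrow$};
\begin{scope}[xshift=7.7cm]
\draw[teal,thick] (0,-1.7) node[below]{$\ell_i$} -- (0,1.7);
\draw[teal,thick] (1.1,-1.2) node[right]{$\ell_j$} -- (-2.5,0.6);
\draw[teal,thick] (1.1,1.2) node[right]{$\ell_r$} -- (-2.5,-0.6);
\node at (-0.45,0) {$ir$};
\node at (0.6,0) {$r$};
\node at (0.45,1.4) {$\varnothing$};
\node at (0.45,-1.4) {$jr$};
\node at (-2.2,0) {$ij$};
\node at (-1.3,1) {$i$};
\node at (-1.3,-1) {$ijr$};
\end{scope}
\end{tikzpicture}
\caption{A braid move between $\cP$ (left) and $\cP'$ (right), with $L$ omitted from the labels.}
\label{fig:braid}
\end{figure}

\begin{lemma}\label{lem:braid}
If $\cP$ and $\cP'$ differ by a braid move, then $s(\cP)$ and $s(\cP')$ differ by the mutation at the triangle.
\end{lemma}

\begin{proof}
We use the notation of Figure~\ref{fig:braid} and omit $L$. Trivial faces may be treated as frozen vertices with variable $1$. Throughout, terms involving $v_i$ are to be left out unless $j=i+1$, and terms involving $v_j$ unless $r=j+1$.

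\emph{Arrows.} The three crossings contribute as follows, where braces indicate two paths:
\[
\begin{array}{llll}
\cP:\quad & r\to j,\quad & j\half\{\varnothing,jr\}\half r,\quad & j\to v_j\to r,\\
 & jr\to ij, & ij\half\{j,ijr\}\half jr, & \\
 & j\to i, & i\half\{\varnothing,ij\}\half j, & i\to v_i\to j;\\[6pt]
\cP': & jr\to ir, & ir\half\{r,ijr\}\half jr, & ir\to v_i\to jr,\\
 & r\to i, & i\half\{\varnothing,ir\}\half r, & \\
 & ir\to ij, & ij\half\{i,ijr\}\half ir, & ij\to v_j\to ir.
\end{array}
\]
The other crossings do not touch the triangle and contribute equally to both quivers. So the arrows at the triangle of $\cP$ are
\begin{equation}\label{eq:star}
r,\ ij,\ v_i\ \longrightarrow\ j\ \longrightarrow\ i,\ jr,\ v_j,
\end{equation}
and those at the triangle of $\cP'$ are their reverses. The paths $i\half\varnothing\half r$ and $ij\half ijr\half jr$ occur in both lists. The remaining terms give the following signed numbers of arrows from the row vertex to the column vertex:
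\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
\cP & i & jr & v_j\\ \hline
r & 0 & -\frac12 & -1\\
ij & -\frac12 & -1 & 0\\
v_i & -1 & 0 &
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\cP' & i & jr & v_j\\ \hline
r & 1 & \frac12 & 0\\
ij & \frac12 & 0 & 1\\
v_i & 0 & 1 &
\end{array}
\]
The blank entry concerns two frozen vertices. Every other entry increases by $1$, which by \eqref{eq:star} is exactly what mutation at $j$ prescribes.

\emph{Variables.} The minors $D_I$ are flag minors of $u$, so they satisfy the three-term Pl\"ucker relation (see \cite[\S1.3]{FWZ})
\[
D_jD_{ir}=D_rD_{ij}+D_iD_{jr}.
\]
When $D$ is replaced by $\Delta$, each of the three products acquires a power of $P_{[t]}$ for each $t$. In each product, an element of $\{i,j,r\}$ lies in exactly one of the two index sets, an element of $L$ lies in both, and any other element lies in neither. So the three exponents of $P_{[t]}$ agree unless $t$ and $t+1$ both belong to $\{i,j,r\}$. In that case the exponent is $0$ for the product in which $t$ and $t+1$ share an index set, and $1$ for the other two. Hence
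\begin{equation}\label{eq:exchange}
\Delta_j\Delta_{ir}=\alpha\,\Delta_r\Delta_{ij}+\beta\,\Delta_i\Delta_{jr},
\end{equation}
where $\alpha=P_{[i]}$ if $j=i+1$, $\beta=P_{[j]}$ if $r=j+1$, and each is $1$ otherwise. This is the exchange relation for \eqref{eq:star}.
\end{proof}

\subsection{The general case}
We now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\cP_{\dd;n}$ the lines of one block never cross, and they reach the vertical axis next to each other. For each of $B_2,\dots,B_k$, append crossings that reverse the order of its lines, with each pair crossing once. Call the resulting arrangement $\cP^+$.

The same pairs of lines cross in $\cP^+$ and in $\overline\cP$, namely those not contained in $B_1$ or in $B_{k+1}$. So both arrangements represent reduced words for one permutation. By the theorem of Matsumoto and Tits \cite[Theorem 3.3.1]{BB}, any two such words are connected by commutations, which do not change the arrangement, and braid moves. Lemma~\ref{lem:braid} therefore gives a sequence of mutations $\mu$ with $\mu(s(\overline\cP))=s(\cP^+)$.

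Put $s'=\mu(s_\square)$. By Lemma~\ref{lem:cut}, and then by Lemma~\ref{lem:gapless} and \eqref{eq:commute},
\[
\varphi^*(s_{\dd;n})\ \preceq\ \varphi^*(s(\cP^+))\ =\ \mu\bigl(\varphi^*(s(\overline\cP))\bigr)\ \preceq\ s'.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,font=\tiny]
\draw[gray] (0,6.5)--(0,0)--(6.5,0);
\foreach \px/\py in {1/5,2/6,3/4,4/3,5/1,6/2}
 {\draw[teal,thick,rounded corners] (\px,0) node[below,black]{$\px$} -- (\px,\py) -- (0,\py);}
\node at (0.5,3.5) {$123$};
\node at (1.5,3.5) {$23$};
\node at (2.5,3.5) {$3$};
\begin{scope}[xshift=9.6cm]
\draw[gray] (-1.6,6.5)--(-1.6,0)--(6.5,0);
\foreach \px/\py in {1/5,2/6,5/1,6/2}
 {\draw[teal,thick,rounded corners] (\px,0) node[below,black]{$\px$} -- (\px,\py) -- (-1.6,\py);}
\draw[teal,thick,rounded corners] (3,0) node[below,black]{$3$} -- (3,3) -- (0,3) -- (-0.6,4) -- (-1.6,4);
\draw[teal,thick,rounded corners] (4,0) node[below,black]{$4$} -- (4,4) -- (0,4) -- (-0.6,3) -- (-1.6,3);
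\node at (-1.05,3.5) {$123$};
\node at (0.45,3.5) {$124$};
\node at (1.5,3.5) {$24$};
\node at (3,3.5) {$4$};
\end{scope}
\begin{scope}[xshift=17.6cm]
\draw[gray] (0,6.5)--(0,0)--(6.5,0);
\foreach \px/\py in {1/5,2/6,3/3,4/4,5/1,6/2}
 {\draw[teal,thick,rounded corners] (\px,0) node[below,black]{$\px$} -- (\px,\py) -- (0,\py);}
\node at (0.5,3.5) {$124$};
\node at (1.5,3.5) {$24$};
\node at (3,3.5) {$4$};
\end{scope}
\end{tikzpicture}
\caption{The proof for $\flag_{2,4;6}$. Two braid moves turn $\overline\cP=\cP_{2,3,4;6}$ (left) into $\cP^+$ (middle). Removing the final crossing gives $\cP_{2,4;6}$ (right).}
\label{fig:slide}
\end{figure}

The braid moves can also be written down, which makes the appeal to Matsumoto and Tits unnecessary.

\begin{proposition}\label{prop:count}
A seed $s'$ as in Theorem~\ref{thm:main} is reached from $s_\square$ by
\[
\sum_{q=2}^k d_{q-1}\binom{d_q-d_{q-1}}{2}
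\]
mutations.
\end{proposition}

\begin{proof}
The drawings of $\overline\cP$ and $\cP_{\dd;n}$ differ only in the squares spanned by $B_q\times\sigma(B_q)$, for $2\le q\le k$. Only the lines of $B_q$ enter such a square, and in $\overline\cP$ they cross pairwise there. They then run horizontally to the axis and meet just the vertical parts of $\ell_{d_{q-1}},\dots,\ell_1$. Take the $\binom{|B_q|}{2}$ crossings in the square one at a time, last first, and slide each to the left across these $d_{q-1}$ lines. Each passage is a braid move. Doing this for all $q$ produces an arrangement $\cP^+$ as in the preceding proof.
\end{proof}

\begin{example}
For $\flag_{4,6,9;12}$, one crossing slides across four lines and three crossings slide across six. This makes $22$ mutations in $\Gr_{9;17}$. The sequence in \cite[\S4.4]{BL} has $59$.
\end{example}

\begin{remark}
In \cite[\S10]{GLS} the arrows at the $v_t$ are determined by requiring homogeneous exchange relations. Our proof confirms that \eqref{eq:rulev} has this property. The two exchange monomials at a mutable vertex of $s_\square$ have equal degree in each column of $z$, and this persists under mutation. If $f$ has weight $\sum a_t\omega_t$, then $\varphi^*(f)$ has total degree $d\sum a_t$ and degree $\sum_{t\le d-c}a_t$ in column $n+c$. These numbers determine the $a_t$, so the two exchange monomials at a mutable vertex of $s_{\dd;n}$ have equal weight.
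\end{remark}

\section{Application: momentum twistor and spinor helicity varieties}\label{sec:application}

Both varieties have $k=2$. In this case put $m=d-e$. By Proposition~\ref{prop:count}, we use $e\binom m2$ mutations. The seed $s'$ has $d(n-e)+1$ vertices. The seed $s_{\dd;n}$ has one vertex for each of the $em+d(n-d)$ crossings, together with $v_e$ and $v_d$. So $m^2-1$ vertices are deleted.

The vertices $v_e$ and $v_d$ and the frozen faces of $\cP^+$ are already frozen in $s_\square$. The retained vertices that must be frozen are therefore the faces of $\cP_{\dd;n}$ closed off by the appended crossings. These are the $m-1$ faces that meet the vertical axis between two lines of $B_2$.

\subsection{Momentum twistor varieties}
Here $e=m=2$, which proves Theorem~\ref{thm:MT}. As in Figure~\ref{fig:slide}, the crossing of $\ell_3$ and $\ell_4$ slides across $\ell_2$ and then across $\ell_1$. So we mutate at $\varphi^*(\Delta_3)=p_{1,2,n,n+1}$ and then at $\varphi^*(\Delta_{23})=p_{1,n-1,n,n+1}$. By \eqref{eq:exchange}, the exchange relations are the images of
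\begin{align*}
\Delta_3\Delta_{24}&=P_{12}\Delta_4\Delta_{23}+P_{123}\Delta_2\Delta_{34},\\
\Delta_{23}\Delta_{124}&=\Delta_{24}\Delta_{123}+P_{123}\Delta_{12}\Delta_{234}.
\end{align*}
We then freeze $\varphi^*(\Delta_{124})$ and delete $p_{n-2,n-1,n,n+1}$, $p_{1,2,3,n+1}$ and $p_{1,2,3,n+2}$.

\subsection{Spinor helicity varieties}
Here $e=2$ and $m=n-4$. Each crossing among $\ell_3,\dots,\ell_{n-2}$ slides across $\ell_2$ and $\ell_1$. This gives $2\binom{n-4}{2}=(n-4)(n-5)$ mutations, followed by $n-5$ freezings and $(n-4)^2-1=(n-3)(n-5)$ deletions, and proves Theorem~\ref{thm:SH}.

\end{document}
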